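\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\depth}{\operatorname{depth}}

\title{Submodules with large Noether number at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wehlau conjectured that the Noether number $\beta(U)$ of a submodule $U$ of a representation $V$ of a finite group is at most $\beta(V)$. Anwar recently found an example in characteristic two with $\beta(U)=6$ and $\beta(V)=5$. We show that the conjecture fails over every field of characteristic $p>0$, and that no function of $\beta(V)$ bounds $\beta(U)$. In our examples $\beta(V)=p^2$, while $U$ is faithful, has codimension one, and has arbitrarily large Noether number. We also determine the size of the failure: the supremum of $\beta(U)/\beta(V)$ over submodules of dimension $n$ lies between $(2n-15)/12$ and $n$. Over any field other than $\F_p$, the number $\beta(U)$ remains unbounded even when the invariants of $V$ form a polynomial algebra on generators of bounded degree.
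\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Noether, the ring of invariants $k[V]^G$ of a finite group $G$ acting on a finite dimensional vector space $V$ over a field $k$ is finitely generated. The largest degree in a minimal homogeneous system of generators is the Noether number $\beta(V)$. If the order of $G$ is invertible in $k$, then every invariant of a submodule $U\subseteq V$ extends to an invariant of $V$, and consequently
\begin{equation}\label{conj}
\beta(U)\leq\beta(V).
\end{equation}

When the characteristic $p$ of $k$ divides the order of $G$, invariants need not extend. Shank and Wehlau \cite{SW} proved that \eqref{conj} nevertheless holds for the cyclic group of order $p$. Kohls and Sezer \cite{KS} observed that the analogous inequality for the top degree of the coinvariants holds for every finite group. Wehlau conjectured that \eqref{conj} is always true (see \cite{Wehlau} and Anwar \cite{Anwar}). In characteristic two this was recently disproved by Anwar \cite{Anwar}, who found modules $U\subset V$ of dimensions five and six for the group $D_8$ with $\beta(U)=6$ and $\beta(V)=5$. That example leaves open the conjecture at odd primes. It also leaves open, at every prime, whether $\beta(U)$ is bounded by some function of $\beta(V)$.

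We answer both questions in the negative. For every field $k$ of characteristic $p$ and every $m\geq3$, we construct a representation $V$ of $(\Z/p)^{2m+2}$ of dimension $3m+5$, and a faithful submodule $U$ of codimension one, such that
$$\beta(V)=p^2\qquad\text{and}\qquad\beta(U)\geq(p-1)(pm-1).$$
The case $m=3$ already contradicts \eqref{conj} at every prime. In the other direction, the regularity theorem of Symonds \cite{Symonds} implies that $\beta(U)\leq\dim U\cdot\beta(V)$ in all cases. Our examples show that this substitute for \eqref{conj} is optimal up to an absolute constant.

The invariant of large degree is obtained by dividing a relative transfer by a power of an invariant linear form. Section two shows that such quotients are indecomposable, by mapping them to the ring of constants of a derivation. This is an infinitesimal counterpart of the results of Richman \cite{Richman} and of Campbell and Hughes \cite{CH} on the vector invariants of the two dimensional representation of $\Z/p$. In section three we construct $U$ and $V$, give generators and relations for $k[V]^G$, and prove the upper bound. We then show that, for $k\neq\F_p$, there are similar examples in which $k[V]^G$ is a polynomial algebra.

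\section{Invariants of a translation of order $p$}

Throughout, $k$ is a field of characteristic $p>0$. Graded algebras $R$ are commutative, finitely generated and connected, and $R_+$ denotes the ideal of elements of positive degree. An element of $R_+$ is \emph{decomposable} if it lies in $R_+^2$. We write $\beta(R)$ for the largest degree of a homogeneous indecomposable element, so that $\beta(V)=\beta(k[V]^G)$.

Fix an integer $m\geq3$ and consider the polynomial algebra
$$E=k[w_1,\dots,w_m,Y_1,\dots,Y_m],\qquad\deg w_i=1,\quad\deg Y_i=p.$$
Put $v_i=w_i^{p-1}$ and $E'=k[v_1,\dots,v_m,Y_1,\dots,Y_m]$. The derivation
$$\nabla=\sum_{i=1}^m v_i\,\frac{\partial}{\partial Y_i}$$
of $E$ has degree $-1$, preserves $E'$, and satisfies $\nabla^p=0$. We denote its kernels on $E$ and $E'$ by $E^\nabla$ and $E'^{\,\nabla}$. The element
$$T=\nabla^{p-1}\bigl((Y_1\cdots Y_m)^{p-1}\bigr)$$
lies in $E'^{\,\nabla}$ and has degree $(p-1)(pm-1)$. It is not zero, since it contains the monomial $v_1^{p-1}(Y_2\cdots Y_m)^{p-1}$ with coefficient $(p-1)!$.

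\begin{lem}\label{small}
Let $f\in E'^{\,\nabla}$ be non-zero, homogeneous of degree $j$ in the variables $v_i$ and of degree $r$ in the variables $Y_i$. Assume that $f$ has degree less than $p$ in each $Y_i$. If $j\leq p-2$, then $r\leq j$.
\end{lem}

\begin{proof}
Suppose that $r>j$. The operators $\partial/\partial Y_i$ commute with $\nabla$. They do not all annihilate $f$, because $r>0$ and all exponents of the $Y_i$ are less than $p$. Applying them repeatedly, we may assume that $r=j+1$.

Let $\Delta=\sum_iY_i\,\partial/\partial v_i$, a derivation of $E'$. The commutator
$$[\nabla,\Delta]=\sum_i\Bigl(v_i\frac{\partial}{\partial v_i}-Y_i\frac{\partial}{\partial Y_i}\Bigr)$$
multiplies $\Delta^lf$ by $-1-2l$. Since $\nabla f=0$, induction on $l$ gives $\nabla\Delta^lf=-l^2\Delta^{l-1}f$. Hence
$$\nabla^{j+1}\Delta^{j+1}f=\pm\bigl((j+1)!\bigr)^2f,$$
which is non-zero because $j+1<p$. But $\Delta$ lowers the degree in the $v_i$ by one, so $\Delta^{j+1}f=0$. This is a contradiction.
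\end{proof}

\begin{prop}\label{indec}
The element $T$ is indecomposable in $E^\nabla$.
\end{prop}

\begin{proof}
We first show that $T$ is indecomposable in $E'^{\,\nabla}$. The algebra $E'$ is graded by the degrees in each of the pairs $(v_i,Y_i)$ and by the total degree in the $v_i$. The derivation $\nabla$ is homogeneous for these gradings, so $E'^{\,\nabla}$ inherits them. The element $T$ has degree $p-1$ in each pair, degree $p-1$ in the $v_i$, and degree $(m-1)(p-1)$ in the $Y_i$.

If $T$ were decomposable, there would be non-constant homogeneous elements $f,g\in E'^{\,\nabla}$ whose product has these same degrees. Both have degree less than $p$ in each $Y_i$. By Lemma~\ref{small} with $j=0$, both have positive degree in the $v_i$, and therefore both have degree at most $p-2$ in the $v_i$. Applying the lemma again, $fg$ has degree at most $p-1$ in the $Y_i$. This is impossible for $m\geq3$.

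We now pass to $E^\nabla$. The $E'$--module $E$ is free on the monomials $w^\gamma$ with $0\leq\gamma_i\leq p-2$, so
$$E^\nabla=\bigoplus_\gamma w^\gamma E'^{\,\nabla}.$$
Take two homogeneous elements $w^\gamma f$ and $w^{\gamma'}g$ of positive degree, with $f,g\in E'^{\,\nabla}$, and project their product to the summand $E'^{\,\nabla}$. If $\gamma=\gamma'=0$, the result is decomposable in $E'^{\,\nabla}$. Otherwise it is of the form $v_ih$ with $h\in E'^{\,\nabla}$, possibly zero, and this is decomposable if its degree exceeds $p-1$. Since $\deg T>p-1$, a decomposition of $T$ in $E^\nabla$ would project to a decomposition in $E'^{\,\nabla}$.
\end{proof}

We apply this to an action of the cyclic group of order $p$. Let
$$D=k[a,w_1,\dots,w_m,Y_0,Y_1,\dots,Y_m],\qquad\deg a=1,\quad\deg Y_0=p,$$
and let $\sigma$ be the automorphism of $D$ that fixes $a$ and the $w_i$ and satisfies
\begin{equation}\label{model}
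\sigma Y_0=Y_0+a^p,\qquad\sigma Y_i=Y_i+a\,w_i^{p-1}\quad(1\leq i\leq m).
\end{equation}

\begin{thm}\label{lower}
Let $C$ be a graded polynomial algebra, possibly $C=k$, with a graded automorphism $\sigma$ such that $\sigma^p=1$. Let $R=(D\otimes C)^\sigma$ be the ring of invariants of the diagonal action. Then
$$\beta(R)\geq(p-1)(pm-1)\qquad\text{and}\qquad\dim R-\depth R\geq m-2.$$
\end{thm}

\begin{proof}
Since $\sigma$ induces the identity on $D/aD$, the operator $\delta=a^{-1}(\sigma-1)$ is defined on $D$. Its kernel is $D^\sigma$, and
$$\delta^p=a^{-p}(\sigma^p-1)=0,\qquad\delta(fg)=\delta(f)\,\sigma(g)+f\,\delta(g).$$
Let $\pi\colon D\to E$ be the homomorphism that sends $a$ and $Y_0$ to zero and fixes the other variables. Then $\pi\sigma=\pi$, so both $\pi\delta$ and $\nabla\pi$ are derivations along $\pi$. They agree on the variables, because $\delta Y_0=a^{p-1}$ and $\delta Y_i=v_i$ for $i\geq1$. Thus $\pi\delta=\nabla\pi$, and $\pi$ maps $D^\sigma$ into $E^\nabla$.

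The augmentation of $C$ gives an equivariant retraction $D\otimes C\to D$. Composing it with $\pi$, we obtain a homomorphism of graded algebras
$$\varphi\colon R\longrightarrow E^\nabla.$$
The element
$$\Theta=\delta^{p-1}\bigl((Y_1\cdots Y_m)^{p-1}\bigr)=\frac1{a^{p-1}}\sum_{j=0}^{p-1}\sigma^j\bigl((Y_1\cdots Y_m)^{p-1}\bigr)$$
lies in $D^\sigma\subseteq R$, and $\varphi(\Theta)=T$. By Proposition~\ref{indec}, $\Theta$ is indecomposable in $R$. This proves the first inequality.

For the second, consider the Koszul cochain complex $\Lambda^*(R^m)$ whose differential is multiplication by $v=\sum_iv_i\varepsilon_i$, where $\varepsilon_1,\dots,\varepsilon_m$ is the standard basis. The elements $v_iY_j-v_jY_i$ are invariant, and
$$u=\sum_{1\leq i<j\leq m}(v_iY_j-v_jY_i)\,\varepsilon_i\wedge\varepsilon_j$$
is a cocycle, since it equals $v\wedge\sum_iY_i\varepsilon_i$ over $D$. If $u$ were a coboundary over $R$, we would have $v_1Y_2-v_2Y_1=v_1r_2-v_2r_1$ with $r_1,r_2\in R$ of degree $p$. Every element of degree $p$ in $E^\nabla$ is a polynomial in the $w_i$ alone, so applying $\varphi$ gives a contradiction.

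It follows that the ideal $J=(v_1,\dots,v_m)R$ has grade at most two \cite[Theorem~1.6.17]{BH}. Since $D\otimes C$ is integral over $R$, we have $\dim R/J=\dim R-m$. Finally, the depth of $R$ is at most the grade of $J$ plus $\dim R/J$. Indeed, after localizing at $R_+$ and dividing by a maximal regular sequence in $J$, the ideal $J$ lies in an associated prime $\mathfrak p$, and the depth of the quotient is at most $\dim R/\mathfrak p$ \cite[Proposition~1.2.13]{BH}. Hence $\depth R\leq2+\dim R-m$.
\end{proof}

\section{On the Noether number of a submodule}

In this section we realize the action \eqref{model} on a hyperplane in a representation whose own invariants are generated in low degrees. We will use the orbit products
$$N_c(y)=\prod_{j\in\F_p}(y+jc)=y^p-c^{p-1}y.$$
They are additive in $y$, and they satisfy
\begin{equation}\label{norms}
N_{ec}(ey)=e^pN_c(y),\qquad N_{N_c(e)}\bigl(N_c(y)\bigr)=\prod_{j,l\in\F_p}(y+jc+le).
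\end{equation}
Suppose that $B$ is a domain containing $k$, that $0\neq c\in B$, and that $\rho$ is the $B$--automorphism of $B[y]$ with $\rho y=y+c$. Then
\begin{equation}\label{one}
B[y]^\rho=B[N_c(y)].
\end{equation}
To see this, divide an invariant by the monic polynomial $N_c(y)$. The quotient and the remainder are invariant. The remainder has degree less than $p$ and takes the same value at the $p$ points $jc$, so it is constant, and \eqref{one} follows by induction on the degree.

Let $m\geq3$ and $B=k[a,b,t,w_1,\dots,w_m]$. Let $V$ be the vector space of dimension $3m+5$ with coordinate ring
$$k[V]=B[y_0,\dots,y_m,z_0,\dots,z_m],$$
where all variables have degree one. We let $G$ be the group generated by the following linear substitutions, each of which fixes the variables that are not displayed:
\begin{align*}
\rho_0&\colon\ y_0\mapsto y_0+b+t,\\
\rho_i&\colon\ y_i\mapsto y_i+w_i&&(1\leq i\leq m),\\
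\tau_i&\colon\ y_i\mapsto y_i+t,\quad z_i\mapsto z_i+b&&(1\leq i\leq m),\\
\sigma&\colon\ y_j\mapsto y_j+a\ \text{ for all }0\leq j\leq m,\quad z_0\mapsto z_0+b.
\end{align*}
These substitutions commute and have order $p$. The form $t$ is invariant, so the hyperplane $U$ defined by $t=0$ is a submodule.

Suppose that a product of powers of the generators acts trivially on $k[U]=k[V]/(t)$. Its action on the $z_i$ shows that the exponents of $\sigma$ and of the $\tau_i$ vanish modulo $p$. Its action on the $y_i$ then shows the same for the $\rho_i$. Thus $G\cong(\Z/p)^{2m+2}$, and $G$ acts faithfully on $U$.

\begin{thm}\label{main}
Let $k$ be any field of characteristic $p>0$, let $m\geq3$, and let $U\subset V$ be as above.
\begin{enumerate}
\item The ring $k[V]^G$ is a complete intersection, and $\beta(V)=p^2$.
\item The ring $k[U]^G$ has depth at most $\dim U-m+2$, and
$$\beta(U)\geq(p-1)(pm-1)>p^2.$$
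\end{enumerate}
\end{thm}

We first write down the invariants of $V$. For $1\leq i\leq m$, put
$$d=N_t(a),\qquad\alpha_i=N_{w_i}(a),\qquad e_i=N_{w_i}(t).$$
By \eqref{norms}, $N_{e_i}(\alpha_i)=\prod_{j,l}(a+jw_i+lt)$ is divisible by $d$. Also, $d-N_{b+t}(a)$ is divisible by $b$. We can therefore define homogeneous elements $h_i$ and $c$ of $B$ by
$$N_{e_i}(\alpha_i)=d\,h_i,\qquad d-N_{b+t}(a)=b\,c.$$
Now set
$$P_0=N_{b+t}(y_0),\qquad P_i=N_{w_i}(y_i),\qquad Q=P_0+c\,z_0.$$
The elements $Q,P_1,\dots,P_m$ have degree $p$ and satisfy
\begin{equation}\label{action}
\sigma Q=Q+d,\qquad\sigma P_i=P_i+\alpha_i,\qquad\tau_iP_i=P_i+e_i.
\end{equation}
In all other cases a generator of $G$ fixes them. It follows that the polynomials in the following table are $G$--invariant, where $1\leq i\leq m$:
\begin{align*}
Z_0&=N_b(z_0),&Z_i&=N_b(z_i),&&\text{of degree }p,\\
L_0&=bQ-dz_0,&L_i&=bP_i-e_iz_i-\alpha_iz_0,&&\text{of degree }p+1,\\
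F_0&=N_d(Q),&F_i&=N_{e_i}(P_i)-h_iQ,&&\text{of degree }p^2.
\end{align*}
They satisfy the $m+1$ relations
\begin{equation}\label{relations}
\begin{aligned}
N_{bd}(L_0)&=b^pF_0-d^pZ_0,\\
N_{be_i}(L_i)&=b^pF_i-e_i^pZ_i-\alpha_i^pZ_0+b^{p-1}h_iL_0,
\end{aligned}
\end{equation}
all of degree $p^2+p$. The first follows from \eqref{norms} and additivity. The second follows from additivity and the three identities
\begin{align*}
N_{be_i}(bP_i)&=b^pF_i+b^ph_iQ,\\
N_{be_i}(e_iz_i)&=e_i^pZ_i,\\
N_{be_i}(\alpha_iz_0)&=\alpha_i^pZ_0+b^{p-1}N_{e_i}(\alpha_i)z_0=\alpha_i^pZ_0+b^{p-1}h_id\,z_0.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $A\subseteq k[V]^G$ be the $B$--algebra generated by the $Z_i$, $L_i$ and $F_i$ for $0\leq i\leq m$. We prove that $A=k[V]^G$ by the standard method of first inverting an invariant linear form and then reducing modulo that form (compare Campbell, Shank and Wehlau \cite{CSW}).

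By \eqref{one}, the invariants of $\rho_0,\dots,\rho_m$ in $k[V][b^{-1}]$ form the polynomial ring
$$B[b^{-1}][P_0,\dots,P_m,z_0,\dots,z_m]=B[b^{-1}][L_0,\dots,L_m,z_0,\dots,z_m].$$
In the second system of variables, $\sigma$ only translates $z_0$ by $b$, and $\tau_i$ only translates $z_i$ by $b$. Using \eqref{one} again, we obtain
\begin{equation}\label{local}
k[V]^G[b^{-1}]=B[b^{-1}][L_0,\dots,L_m,Z_0,\dots,Z_m]=A[b^{-1}].
\end{equation}

Let $\mathcal M$ be the family of monomials in $a$, $t$ and the $w_i$, $Z_i$, $F_i$, $L_i$ in which every $L_i$ has exponent less than $p$. The relations \eqref{relations} express each $L_i^p$ as a polynomial of degree at most one in $L_0,\dots,L_m$. Hence $\mathcal M$ spans $A$ over $k[b]$.

We claim that $\mathcal M$ is linearly independent over $k$ in $k[V]/(b)$. Let $K=k(a,t,w_1,\dots,w_m)$. Modulo $b$ we have
$$Z_i\equiv z_i^p,\qquad L_0\equiv-dz_0,\qquad L_i\equiv-e_iz_i-\alpha_iz_0\quad(i\geq1).$$
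Since $d$ and the $e_i$ are non-zero in $K$, the images of $L_0,\dots,L_m$ form a basis of the linear forms in $K[z_0,\dots,z_m]$. Their $p$th powers therefore generate $K[z_0^p,\dots,z_m^p]$, and their monomials with exponents less than $p$ form a basis of $K[z_0,\dots,z_m]$ over this subring. Next, $F_0$ is monic of degree $p^2$ in $y_0$ and involves no other $y_j$. For $i\geq1$, $F_i$ is monic of degree $p^2$ in $y_i$ and involves no other $y_j$ except $y_0$. So the images of $F_0,\dots,F_m$ are algebraically independent over $K(z_0,\dots,z_m)$. This proves the claim.

The claim implies that $A\cap b\,k[V]=bA$. If $f\in k[V]^G$, then $b^jf\in A$ for some $j\geq0$ by \eqref{local}. If $j>0$, it follows that $b^{j-1}f\in A$. Hence $f\in A$, and $A=k[V]^G$.

The claim also implies that $\mathcal M$ is a basis of $A$ over $k[b]$. Only the relations \eqref{relations} were used to show that $\mathcal M$ spans, so they are defining relations. Thus $A$ has $4m+6$ generators, $m+1$ relations and dimension $3m+5$, and it is a complete intersection. All the generators have degree at most $p^2$. There is no relation in degree $p^2$, so $F_0$ is indecomposable. Therefore $\beta(V)=p^2$.

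(2) We keep the same names for the restrictions of polynomials to $U$. Let $H$ be the subgroup generated by all the $\rho_i$ and $\tau_i$. On $k[U]$, the element $\tau_i$ moves only $z_i$, and $\rho_0$ translates $y_0$ by $b$. By \eqref{one},
$$k[U]^H=k[a,b,w_1,\dots,w_m,P_0,\dots,P_m,z_0,Z_1,\dots,Z_m].$$
We replace the variables $P_0,\dots,P_m$ by
$$Y_0=Q,\qquad Y_i=Q-P_i\quad(1\leq i\leq m).$$
On $U$ we have $d=a^p$ and $d-\alpha_i=a\,w_i^{p-1}$. So, by \eqref{action}, $\sigma$ acts on the $Y_i$ as in \eqref{model}. Hence
$$k[U]^H=D\otimes C,\qquad C=k[b,z_0,Z_1,\dots,Z_m],$$
and $\sigma$ preserves both factors. Theorem~\ref{lower} now applies to $k[U]^G=(D\otimes C)^\sigma$. Finally, $(p-1)(3p-1)-p^2=2p(p-2)+1>0$.
\end{proof}

In these examples $\beta(U)$ grows at least linearly with the dimension while $\beta(V)$ stays fixed. Faster growth is impossible. To see this we use the theorem of Symonds \cite{Symonds} that the ring of invariants $R$ of any finite linear group has Castelnuovo--Mumford regularity at most zero; that is, the local cohomology $H^i_{R_+}(R)$ vanishes in degrees greater than $-i$. The argument is a variant of the one by which Symonds derives his degree bounds.

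\begin{prop}\label{upper}
Let $G$ be any finite group, $V$ a finite dimensional $kG$--module and $U\subseteq V$ a submodule of dimension $n\geq1$. Then
$$\beta(U)\leq\max\bigl\{\beta(V),\ n(\beta(V)-1)\bigr\}.$$
\end{prop}

\begin{proof}
Write $R=k[U]^G$ and $s=\beta(V)$. Choose homogeneous generators of $k[V]^G$ of degree at most $s$, let $f_1,\dots,f_l\in R$ be their restrictions, and let $J$ be the ideal of $R$ that they generate. The ring $k[U]$ is finite over $k[f_1,\dots,f_l]$, and hence so is $R$. Therefore the Koszul complex $K_*$ of $f_1,\dots,f_l$ over $R$ has homology of finite length, and there is a spectral sequence of graded modules
$$H^i_{R_+}(K_j)\Longrightarrow H_{j-i}(K_*).$$
Thus $R/J=H_0(K_*)$ has a finite filtration by subquotients of the modules $H^i_{R_+}(K_i)$, with $0\leq i\leq n$. The module $K_i$ is free on generators of degree at most $is$. By Symonds' theorem, $H^i_{R_+}(K_i)$ vanishes in degrees greater than $i(s-1)$. So every homogeneous element of $R$ of degree greater than $n(s-1)$ lies in $J$. If its degree is also greater than $s$, it is decomposable.
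\end{proof}

\begin{cor}\label{ratio}
Let $k$ be a field of positive characteristic and $n\geq13$. Let $c_k(n)$ be the supremum of $\beta(U)/\beta(V)$ over all finite groups $G$ and all finite dimensional $kG$--modules $U\subseteq V$ with $\dim U=n$. Then
$$\frac{2n-15}{12}\leq c_k(n)\leq n.$$
\end{cor}

\begin{proof}
The upper bound follows from Proposition~\ref{upper}. For the lower bound, take $m=\lfloor(n-4)/3\rfloor$ in Theorem~\ref{main}, and add $n-3m-4$ trivial summands to both modules. This does not change their Noether numbers, so
$$c_k(n)\geq\Bigl(1-\frac1p\Bigr)\Bigl(m-\frac1p\Bigr)\geq\frac{2m-1}4\geq\frac{2n-15}{12}.$$
\end{proof}

For $1\leq n\leq12$ the same inequalities hold, the lower one by taking $U=V$.

If $k$ is larger than the prime field, the variable $b$ can be replaced by a scalar multiple of $a$, and the variables $z_i$ can be omitted. This leads to examples in which $V$ has polynomial invariants.

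\begin{thm}\label{poly}
Let $k\neq\F_p$ be a field of characteristic $p$, and let $m\geq3$. There are an elementary abelian $p$--group $G'$, a $kG'$--module $V'$ of dimension $2m+3$ and a submodule $U'$ of codimension one with the following properties.
\begin{enumerate}
\item The ring $k[V']^{G'}$ is a polynomial algebra, and $\beta(V')\leq p^p$. If $k$ contains $\F_{p^2}$, we can also arrange that $\beta(V')\leq p^3$.
\item The ring $k[U']^{G'}$ has depth at most $\dim U'-m+2$, and $\beta(U')\geq(p-1)(pm-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\theta\in k\setminus\F_p$, with $\theta\in\F_{p^2}$ if $k$ contains that field. The elements $\mu_j=j/(1+j\theta)$, for $j\in\F_p$, are distinct. Let $M\subseteq k$ be the additive group that they generate, and let $q$ be its order. Then $p\leq q\leq p^{p-1}$, and $q\leq p^2$ if $\theta\in\F_{p^2}$.

Let $k[V']=k[a,t,w_1,\dots,w_m,y_0,\dots,y_m]$, and let $G'$ be generated by
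\begin{align*}
\rho_0&\colon\ y_0\mapsto y_0+\theta a+t,\\
\rho_i&\colon\ y_i\mapsto y_i+w_i&&(1\leq i\leq m),\\
\tau_{i,\mu}&\colon\ y_i\mapsto y_i+\mu t&&(1\leq i\leq m,\ \mu\in M),\\
\sigma&\colon\ y_j\mapsto y_j+a\ \text{ for all }0\leq j\leq m.
\end{align*}
This is an elementary abelian subgroup of $GL(V')$ of order $p^2(pq)^m$. Let $U'$ be the hyperplane $t=0$.

(1) Put
$$P_0=N_{\theta a+t}(y_0),\qquad d=N_{\theta a+t}(a),\qquad\Phi_i(y)=\prod_{\mu\in M,\ j\in\F_p}(y+\mu t+jw_i).$$
The polynomial $\Phi_i$ is additive in $y$, since its roots form an additive group. The element $d$ is a non-zero scalar multiple of $\prod_j(a+\mu_jt)$, so it divides $\Phi_i(a)$. Hence
$$F_0=N_d(P_0)\qquad\text{and}\qquad F_i=\Phi_i(y_i)-\frac{\Phi_i(a)}{d}\,P_0\quad(1\leq i\leq m)$$
are invariant polynomials, of degrees $p^2$ and $pq$. Modulo $a$, $t$ and the $w_i$, they reduce to $y_0^{p^2}$ and $y_i^{pq}$. Thus $a,t,w_1,\dots,w_m,F_0,\dots,F_m$ is a homogeneous system of parameters, and the product of its degrees is $|G'|$. A system of parameters with this property generates the ring of invariants (see Kemper \cite[Proposition~16]{Kemper}). So $k[V']^{G'}$ is polynomial and $\beta(V')=pq$.

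(2) The elements $\tau_{i,\mu}$ act trivially on $U'$. By \eqref{one}, the invariants of $\rho_0,\dots,\rho_m$ in $k[U']$ form a polynomial algebra on $a$, the $w_i$, and the elements
$$Y_0=\frac{N_{\theta a}(y_0)}{1-\theta^{p-1}},\qquad Y_i=Y_0-N_{w_i}(y_i)\quad(1\leq i\leq m).$$
The action of $\sigma$ on these elements is given by \eqref{model}. Hence $k[U']^{G'}=D^\sigma$, and Theorem~\ref{lower} applies with $C=k$.
\end{proof}

\begin{rem}
The restrictions of $a$, the $w_i$ and the $F_i$ generate a polynomial subalgebra of $k[U']^{G'}$ that separates the orbits over an algebraic closure of $k$. A representation can therefore have a polynomial separating algebra while its ring of invariants has arbitrarily large Cohen--Macaulay defect. Earlier examples in which a separating algebra is better behaved than the ring of invariants were given by Dufresne \cite{Dufresne} and by Dufresne, Elmer and Kohls \cite{DEK}.
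\end{rem}

The submodule in Theorem~\ref{main} is faithful, while the one in Theorem~\ref{poly} is not. For $p$--groups this difference cannot be removed.

\begin{prop}\label{faithful}
Let $G$ be a finite $p$--group and $V$ a $kG$--module such that $k[V]^G$ is a polynomial algebra. If $U\subseteq V$ is a faithful submodule, then the restriction $k[V]^G\to k[U]^G$ is surjective and $k[U]^G$ is a polynomial algebra. In particular, $\beta(U)\leq\beta(V)$.
\end{prop}

\begin{proof}
The composition factors of $V/U$ are trivial, and every submodule containing $U$ is faithful. By induction we may assume that $U$ is the kernel of a non-zero invariant linear form $t$. Write $R=k[V]^G$. The form $t$ can be taken as one of the polynomial generators of $R$, and $R\cap t\,k[V]=tR$. So the image of $R$ in $k[U]^G$ is the polynomial algebra $R/tR$.

The ring $k[V]$ is free of rank $|G|$ over $R$, and hence $k[U]$ is free of rank $|G|$ over $R/tR$. Since $G$ acts faithfully on $U$, the rings $R/tR$ and $k[U]^G$ have the same field of fractions. The first is integrally closed and the second is integral over it, so they coincide.
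\end{proof}

\begin{thebibliography}{99}

\bibitem{Anwar} M\,F Anwar, \emph{Counterexamples to conjectures of Wehlau on Noether numbers}, arXiv:2607.18585 (2026).

\bibitem{BH} W Bruns, J Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press (1993).

\bibitem{CH} H\,E\,A Campbell, I\,P Hughes, \emph{Vector invariants of $U_2(\F_p)$: a proof of a conjecture of Richman}, Adv. Math. 126 (1997) 1--20.

\bibitem{CSW} H\,E\,A Campbell, R\,J Shank, D\,L Wehlau, \emph{Rings of invariants for modular representations of elementary abelian $p$--groups}, Transform. Groups 18 (2013) 1--22.

\bibitem{Dufresne} E Dufresne, \emph{Separating invariants and finite reflection groups}, Adv. Math. 221 (2009) 1979--1989.

\bibitem{DEK} E Dufresne, J Elmer, M Kohls, \emph{The Cohen--Macaulay property of separating invariants of finite groups}, Transform. Groups 14 (2009) 771--785.

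\bibitem{Kemper} G Kemper, \emph{Calculating invariant rings of finite groups over arbitrary fields}, J. Symbolic Comput. 21 (1996) 351--366.

\bibitem{KS} M Kohls, M Sezer, \emph{On the top degree of coinvariants}, arXiv:1211.1876 (2012).

\bibitem{Richman} D\,R Richman, \emph{On vector invariants over finite fields}, Adv. Math. 81 (1990) 30--65.

\bibitem{SW} R\,J Shank, D\,L Wehlau, \emph{Noether numbers for subrepresentations of cyclic groups of prime order}, Bull. London Math. Soc. 34 (2002) 438--450.

\bibitem{Symonds} P Symonds, \emph{On the Castelnuovo--Mumford regularity of rings of polynomial invariants}, Ann. of Math. (2) 174 (2011) 499--517.

\bibitem{Wehlau} D\,L Wehlau, \emph{Some problems in invariant theory}, from: ``Invariant theory in all characteristics'', CRM Proc. Lecture Notes 35, Amer. Math. Soc. (2004) 265--274.

\end{thebibliography}

\end{document}
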